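\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\renewcommand{\arraystretch}{1.4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem*}{Theorem}
\newtheorem*{hypothesis}{Block Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate,1]{label={\upshape\arabic*.}}

\title{Finitely generated Majorana algebras\\ of infinite dimension}
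\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Sakuma's theorem, two Majorana axes generate an algebra of dimension at most eight. We show that no such bound exists for six axes. Using binary codes, we construct simple Majorana algebras generated by six axes in every dimension from $44$ onwards, and continuum many of infinite dimension. They all have the same shape and the same Miyamoto group $2^6$, and they satisfy both the Norton inequality and the $2A$ axiom. With eight axes, we obtain every Gelfand--Kirillov dimension between $1$ and $2$, as well as Majorana algebras with free subalgebras. \\

\textbf{MSC classes:} 17D99, 17A99, 20B25, 94B05, 17B69.
\end{abstract}

\section{Introduction}

Majorana algebras were defined by Ivanov \cite{Ivanov} in order to study the Griess algebra and the Monster axiomatically. They are real commutative algebras with an inner product, generated by idempotents called \emph{Majorana axes}. Each axis gives an automorphism of order at most two, and these generate the \emph{Miyamoto group}. The subject rests on Sakuma's theorem \cite{Sakuma, IPSS}: two distinct axes generate one of eight algebras, the largest of which has dimension eight.

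Much of the later work fixes a finite group and a \emph{shape}, that is, the type of the subalgebra generated by each pair of axes, and then computes the algebra, either by hand \cite{IPSS, IS} or by machine \cite{Seress, expansion}. Behind this programme lies a basic question. Is a finitely generated Majorana algebra finite-dimensional, at least when its Miyamoto group is finite?

The closest earlier results that we know are of two kinds. Whybrow \cite{Whybrow} found a one-parameter family of Majorana algebras with a fixed group and shape, but these have dimension at most $12$. The Highwater algebra \cite{FMS, Yabe} is an infinite-dimensional algebra generated by two axes, but it has a different fusion law and its form has rank one. The recent problem list of Gorshkov and Shpectorov \cite[Section 3.4]{GS} records only a few infinite-dimensional axial algebras, and none of them is a Majorana algebra.

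In this paper, we answer the question in the negative. This remains so under the additional \emph{$2A$ axiom}, which is often imposed on Majorana representations (see Section \ref{sec:majorana} for the definitions).

\begin{theorem*}\label{thm:six}
For every $d \in \{44, 45, \dots\} \cup \{\aleph_0\}$, there is a simple Majorana algebra of dimension $d$ which is generated by six axes and has Miyamoto group $2^6$. These algebras are Majorana representations of one group of order $2^{11}$, they all have the same shape, and they satisfy the $2A$ axiom. For each $d > 44$, they fall into continuum many isomorphism classes.
\end{theorem*}

In particular, there is no $m$ such that every Majorana representation of this group is spanned by products of at most $m$ axes.

Two further axes allow much wilder behaviour. For a commutative algebra $B$ with an associating inner product and for $\epsilon > 0$, let $B[\epsilon] = \R 1 \oplus B$ be the algebra with identity $1$ in which the product of $x, y \in B$ is $(x,y)1 + \epsilon\, xy$.

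\begin{theorem*}\label{thm:eight}
Consider the Majorana algebras which are generated by eight axes and are Majorana representations of a finite $2$-group satisfying the $2A$ axiom.
\begin{enumerate}
\item Every real number $s \in [1,2]$ is the Gelfand--Kirillov dimension of one of them.
\item Let $B$ be a real commutative algebra of at most countable dimension with an associating inner product, whose structure constants in an orthonormal basis are square-summable. For every sufficiently small $\epsilon > 0$, one of them contains $B[\epsilon]$.
\item One of them contains a free commutative nonassociative algebra of countable rank.
\end{enumerate}
\end{theorem*}

The first part answers the question of Kaygorodov \cite[Section 3.4]{GS} whether an axial algebra can have Gelfand--Kirillov dimension strictly between $1$ and $2$. The second applies to every finite-dimensional $B$, and so to every real cubic form.

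The construction grows out of the code algebras of Castillo-Ramirez, McInroy and Rehren \cite{codealgebras}. In \cite{CM}, Castillo-Ramirez and McInroy showed that, in their standard case, the Miyamoto involutions of a code algebra act by signs and are independent of the structure constants. We exploit the same independence. We replace each codeword element by a space of arbitrary dimension, and the structure constants by a trilinear form $\theta$. To certain codewords we attach a $16$-dimensional algebra, whose axes generate the codeword element but are orthogonal to it. The axes then impose no condition on $\theta$.

The difficulty is the Norton inequality. It has many cases of equality, so even an arbitrarily small change in the product can destroy it. Our main technical result, Theorem \ref{norton}, shows that it survives for all small $\theta$ under simple conditions on the code.

We do not decide whether three, four or five Majorana axes can generate an infinite-dimensional algebra. Also, all the Miyamoto groups in this paper are finite.

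In Section \ref{sec:background}, we recall the definitions and express the Norton inequality by a quadratic form. Section \ref{sec:blocks} describes the two kinds of algebra attached to a codeword. These are glued together in Section \ref{sec:gluing}, where we verify the Majorana axioms. The Miyamoto group and the $2A$ axiom are the subject of Section \ref{sec:auts}. Theorems \ref{thm:six} and \ref{thm:eight} are proved in Section \ref{sec:examples}.

\section{Background}\label{sec:background}

All algebras are real, commutative and of at most countable dimension. Bases and direct sums are algebraic, so every inner product space that we meet has an orthonormal basis.

\subsection{Majorana algebras}\label{sec:majorana}

We call an algebra $A$ \emph{Euclidean} if it has a positive definite symmetric bilinear form such that $(xy,z) = (x,yz)$ for all $x,y,z \in A$. We write $A_\lambda(a)$ for the $\lambda$-eigenspace of the adjoint $\ad_a \colon x \mapsto ax$.

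\begin{definition}\label{def:axis}
An idempotent $a$ of a Euclidean algebra $A$ is a \emph{Majorana axis} if $(a,a) = 1$ and the following hold:
\begin{enumerate}
\item $A = \R a \oplus A_0(a) \oplus A_{1/4}(a) \oplus A_{1/32}(a)$.
\item The map $\tau_a$ which negates $A_{1/32}(a)$ and fixes the other three summands is an automorphism of $A$.
\item On $A_+(a) := \R a \oplus A_0(a) \oplus A_{1/4}(a)$, the map $\sigma_a$ which negates $A_{1/4}(a)$ and fixes the other two summands is an automorphism.
\end{enumerate}
A \emph{Majorana algebra} is a Euclidean algebra which is generated by a set of Majorana axes and satisfies the \emph{Norton inequality}
\[
(x^2, y^2) \geq (xy, xy) \qquad \mbox{for all } x, y \in A.
\]
Its \emph{Miyamoto group} is generated by the $\tau_a$, for $a$ in the generating set.
\end{definition}

These are the axioms M1--M7 of \cite{Ivanov, IPSS}. Since $\tau_a$ is a polynomial in $\ad_a$, it preserves every subalgebra containing $a$.

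By Sakuma's theorem \cite{Sakuma, IPSS}, two distinct axes $a$ and $b$ generate an algebra of type $2A$, $2B$, $3A$, $3C$, $4A$, $4B$, $5A$ or $6A$. Suppose that $\tau_a$ and $\tau_b$ commute. Then the type is $2A$, $2B$, $4A$ or $4B$, and $(a,b)$ equals $\frac18$, $0$, $\frac1{32}$ or $\frac1{64}$, respectively. In type $2A$, the algebra has a basis $a, b, c$ which is permuted by an $S_3$ of automorphisms, and $ab = \frac18(a+b-c)$. We call $c$ the \emph{third idempotent}.

\begin{definition}
Let $G$ be a finite group generated by a conjugation-invariant set $\cT$ of involutions. A \emph{Majorana representation} of $G$ consists of a Majorana algebra $A$, a homomorphism $\rho \colon G \to \Aut(A)$ and a bijection $\psi$ from $\cT$ onto a generating set of axes, such that
\[
\rho(s) = \tau_{\psi(s)} \quad \mbox{and} \quad \psi(gsg^{-1}) = \rho(g)\psi(s) \qquad \mbox{for all } s \in \cT,\ g \in G.
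\]
It satisfies the \emph{$2A$ axiom} if $\psi(s)$ and $\psi(s')$ generate an algebra of type $2A$ exactly when $ss' \in \cT$, and the third idempotent is then $\psi(ss')$.
\end{definition}

We do not require $\rho$ to be faithful, and in our examples it has a central kernel.

\subsection{The Norton form}

Let $A$ be a Euclidean algebra. We identify $u \wedge v \in \bigwedge^2 A$ with the skew operator $z \mapsto (u,z)v - (v,z)u$. The \emph{Norton form} is the symmetric bilinear form on $\bigwedge^2 A$ given by
\[
R(u \wedge v, x \wedge y) := (ux, vy) - (uy, vx) = (x, [\ad_u, \ad_v]y),
\]
and we write $R(\xi)$ for $R(\xi,\xi)$. Since $R(x \wedge y) = (x^2,y^2) - (xy,xy)$, the Norton inequality holds whenever $R$ is positive semidefinite. This is the usual way to verify it, see \cite{IS, Whybrow}. Note that $u \wedge v$ lies in the radical of $R$ if $\ad_u$ and $\ad_v$ commute.

Expanding the definition, we see that
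\begin{equation}\label{eq:trace}
R(\xi) = \tfrac12 \sum_{f,g} \big(fg, (\xi f)(\xi g)\big),
\end{equation}
where $f$ and $g$ run over an orthonormal basis of $A$. The sum is finite, as $\xi$ kills all but finitely many basis vectors.

\subsection{Codes}

Let $I$ be a finite set. We identify subsets of $I$ with words in $\F_2^I$, so that the sum of two subsets is their symmetric difference. Let $T$ be the Euclidean algebra with orthonormal basis $\{t_j : j \in I\}$ and product $t_it_j = \delta_{i,j}t_i$. For $S \subseteq I$, put $t_S := \sum_{j \in S} t_j$ and let $T_S$ be the span of the $t_j$ with $j \in S$.

A code algebra \cite{codealgebras} extends $T$ by one vector $e^b$ for each nonconstant word $b$ of a code. This vector is an eigenvector for every $t_j$, its square lies in $T_b$, and $e^be^c$ is a multiple of $e^{b+c}$. We only use words of weight four, which we call \emph{blocks}.

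\section{Block algebras}\label{sec:blocks}

To a block $b$ we attach a Euclidean algebra $M_b$, which is an orthogonal sum $T_b \oplus N_b$. A vector $f \in N_b$ is \emph{homogeneous} with \emph{support} $S \subseteq b$ if $t_jf = \frac14 f$ for $j \in S$ and $t_jf = 0$ for $j \in b \setminus S$. The space $N_b$ will have an orthonormal basis of homogeneous vectors. We write $H_b$ for the span of those with support $b$. Let $\sigma_j$ be the map which negates the homogeneous vectors whose support contains $j$, and fixes the others and $T_b$. Put $\sigma_S := \prod_{j \in S} \sigma_j$.

There are two kinds of block.

\subsection{Free blocks}

For a \emph{free} block $b$, let $N_b = H_b$ be any inner product space, possibly zero, and define
\[
t_j h = \tfrac14 h, \qquad hk = \tfrac14 (h,k)\, t_b \qquad \mbox{for } j \in b \mbox{ and } h,k \in H_b.
\]
Then $M_b$ is Euclidean and each $\sigma_j$ is an automorphism.

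\subsection{Initial blocks}

An \emph{initial} block comes with a partition into two \emph{pairs}. We label it so that $b = \{1,2,3,4\}$, with pairs $P = \{1,2\}$ and $P' = \{3,4\}$. The algebra $M_b$ is modelled on the Griess algebra of the $\mathbb{Z}_2$-orbifold of a lattice vertex operator algebra, and its axes are the familiar ones from \cite{DLMN, Miyamoto}. We need more than is recorded there, so we give a direct treatment.

Let $E = \R r_1 \oplus \R r_2 \oplus W$ be an orthogonal decomposition of a $4$-dimensional Euclidean space, where the $r_i$ are unit vectors. Choose $v_1, v_2 \in W$ with $\la v_i, v_i\ra = \frac34$ and $\la v_1, v_2 \ra = \frac14$, and set
\[
\alpha_i := v_i + \tfrac12 r_i, \qquad \alpha_i' := v_i - \tfrac12 r_i, \qquad \Phi_i := \{r_i, \alpha_i, \alpha_i'\}, \qquad \Phi := \Phi_1 \cup \Phi_2.
\]
These are unit vectors. Distinct members of $\Phi_i$ have inner product $\pm\frac12$. A member of $\Phi_1$ and a member of $\Phi_2$ have inner product $0$ if one of them is $r_1$ or $r_2$, and $\frac14$ otherwise.

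Let $J$ be the Jordan algebra of self-adjoint operators on $E$, with product $x \circ y = \frac12(xy+yx)$. For $y, z \in E$, let $y \odot z \in J$ be the map $v \mapsto \frac12(\la z,v\ra y + \la y,v\ra z)$. For $\beta \in \Phi$ and $x \in J$, put $u_\beta := \beta \odot \beta$ and $\mu_\beta(x) := \la x\beta, \beta\ra$.

\begin{definition}
For an initial block $b$, let $M_b := J \oplus \bigoplus_{\beta \in \Phi} \R e_\beta$. The sum is orthogonal, with $(x,y) = 2\tr(xy)$ on $J$ and $(e_\beta,e_\beta) = 2$. The product extends that of $J$ by
\[
xe_\beta = \mu_\beta(x)e_\beta, \qquad e_\beta^2 = u_\beta, \qquad
e_\beta e_\gamma = \begin{cases} \frac14 e_\delta & \mbox{if } \{\beta,\gamma,\delta\} = \Phi_i, \\ 0 & \mbox{if } \beta \in \Phi_1,\ \gamma \in \Phi_2. \end{cases}
\]
\end{definition}

As $(x,u_\beta) = 2\mu_\beta(x)$, this is a Euclidean algebra. It has dimension $16$.

\begin{lemma}\label{localaxes}
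For $\beta \in \Phi$ and $\iota = \pm 1$, the element $a(\beta,\iota) := \frac12(u_\beta + \iota e_\beta)$ is a Majorana axis of $M_b$.
\end{lemma}
\begin{proof}
Let $\Phi_i = \{\beta,\gamma,\delta\}$. The element $a = a(\beta,\iota)$ is an idempotent of length one, and $M_b$ is spanned by $a$ and the following eigenvectors:
\begin{itemize}
\item $a(\beta,-\iota)$, $\beta^\perp \odot \beta^\perp$ and $e_\gamma - \iota e_\delta$, with eigenvalue $0$;
\item $\beta \odot \beta^\perp$ and $e_\gamma + \iota e_\delta$, with eigenvalue $\frac14$;
\item $e_\zeta$ for $\zeta \in \Phi \setminus \Phi_i$, with eigenvalue $\frac12\la\beta,\zeta\ra^2 \in \{0, \frac1{32}\}$.
\end{itemize}
So $\tau_a$ is trivial if $\beta = r_i$. Otherwise it negates just $e_{\alpha_k}$ and $e_{\alpha_k'}$, where $k \neq i$, and this is an automorphism.

The map $\sigma_a$ acts on $J$ as conjugation by the reflection in $\beta$. It swaps $e_\gamma$ with $-\iota e_\delta$, and fixes $e_\beta$ and the $e_\zeta$ with $\zeta \perp \beta$. The reflection swaps $\pm\gamma$ with $\pm\delta$ and fixes these $\zeta$. Hence $\sigma_a$ preserves all the defining products on $A_+(a)$.
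\end{proof}

The axes
\[
t_1 := a(r_1,1), \quad t_2 := a(r_1,-1), \quad t_3 := a(r_2,1), \quad t_4 := a(r_2,-1)
\]
are orthonormal and annihilate one another. They span our copy of $T_b$. By the proof of Lemma \ref{localaxes}, its orthogonal complement $N_b$ decomposes as in Table \ref{tab:support}, and $\sigma_j = \sigma_{t_j}$ is an automorphism of $M_b$. In particular, $H_b$ is spanned by the unit vector $p = p_b := r_1 \odot r_2$.

\begin{table}[!htb]
\centering
\begin{tabular}{l|l|c}
Support & Spanned by & Dimension \\ \hline
$\emptyset$ & $W \odot W$ & $3$ \\
$\{1\}$, $\{2\}$ & $e_{\alpha_1} + e_{\alpha_1'}$, \ $e_{\alpha_1} - e_{\alpha_1'}$ & $1$, $1$ \\
$\{3\}$, $\{4\}$ & $e_{\alpha_2} + e_{\alpha_2'}$, \ $e_{\alpha_2} - e_{\alpha_2'}$ & $1$, $1$ \\
$P$, $P'$ & $r_1 \odot W$, \ $r_2 \odot W$ & $2$, $2$ \\
$b$ & $p$ & $1$
\end{tabular}
\caption{Homogeneous vectors for an initial block}\label{tab:support}
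\end{table}

Let $X_P := \{a(\alpha_1,\pm1), a(\alpha_1',\pm1)\}$, and define $X_{P'}$ in the same way using $\alpha_2$ and $\alpha_2'$.

\begin{lemma}\label{localfacts}
The following hold, and also hold with $P$ and $P'$ interchanged.
\begin{enumerate}
\item The group $\la \sigma_1, \sigma_2 \ra \cong 2^2$ acts regularly on $X_P$.
\item Each $a \in X_P$ has component $\frac18 t_P$ in $T_b$, annihilates $T_{P'}$ and is orthogonal to $p$. Moreover, $\tau_a = \sigma_{P'}$.
\item For $x, y \in N_b$, the value $(p,xy)$ depends only on the components $\bar x$, $\bar y$ of $x$, $y$ in the span of the vectors with support $P$ or $P'$. Moreover, $|(p,xy)| \leq \frac14 \|\bar x\| \|\bar y\|$.
\item $X_P \cup X_{P'}$ generates $M_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts follow from the description of $\tau_a$ and $\sigma_a$ in the proof of Lemma \ref{localaxes}, together with $(u_\beta,u_\gamma) = 2\la\beta,\gamma\ra^2$ and $\mu_\beta(p) = 0$ for all $\beta \in \Phi$.

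For the third, $p^2 = \frac14 t_b$ is orthogonal to $N_b$, and $p$ annihilates $W \odot W$ and every $e_\beta$. Also $4\,\ad_p$ swaps $r_1 \odot v$ with $r_2 \odot v$, for $v \in W$.

Finally, the subalgebra generated by $X_P \cup X_{P'}$ contains $u_\beta$ and $e_\beta$ for $\beta = \alpha_1, \alpha_1', \alpha_2, \alpha_2'$. These four vectors form a basis of $E$ and no two of them are orthogonal. Since $u_\beta \circ u_\gamma = \la\beta,\gamma\ra\, \beta \odot \gamma$, we obtain all of $J$. We also obtain $e_{r_i} = 4e_{\alpha_i}e_{\alpha_i'}$.
\end{proof}

\subsection{The Norton form of a block}

Let $R_b$ be the Norton form of $M_b$. We need to know that it is positive semidefinite, and also that it controls certain entries of $\xi$.

\begin{lemma}\label{localnorton}
Let $b$ be a block and $S \subset b$ a $2$-subset, which is not a pair if $b$ is initial. Put $w := t_S - t_{b \setminus S}$. Then, for all $\xi \in \bigwedge^2 M_b$,
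\[
\sum_h (\xi h, w)^2 \leq 16 R_b(\xi) \qquad \mbox{and} \qquad \sum_{h,k} (\xi h, k)^2 \leq 8 R_b(\xi),
\]
where $h$ and $k$ run over an orthonormal basis of $H_b$. In particular, $R_b$ is positive semidefinite.
\end{lemma}
\begin{proof}
Suppose first that $b$ is free. Then $\bigwedge^2 T_b$ lies in the radical, and $T_b \wedge H_b$ is $R_b$-orthogonal to $\bigwedge^2 H_b$. For $x = \sum x_jt_j \in T_b$, let $V(x) := \frac14\sum_j x_j^2 - (\frac14\sum_j x_j)^2$ be the variance of its coordinates. If $x_h$ is the component of $\xi h$ in $T_b$, then the definition of $R_b$ gives
\[
R_b(\xi) = \sum_h V(x_h) + \tfrac18 \sum_{h,k} (\xi h,k)^2.
\]
As $w$ is orthogonal to $t_b$ and $(w,w) = 4$, we have $V(x) \geq \frac1{16}(x,w)^2$. Both inequalities follow.

Now let $b$ be initial. For $\beta \in \Phi$ and $x \in J$, let $\pi_\beta x := x\beta - \mu_\beta(x)\beta$ be the projection of $x\beta$ onto $\beta^\perp$. Write $\Phi_i = \{\beta,\gamma,\delta\}$, change the signs of $\gamma$ and $\delta$ if necessary so that $\beta + \gamma + \delta = 0$, and put $n_\beta := \frac14(\gamma - \delta)$. Then $n_\beta \perp \beta$ and $\|n_\beta\|^2 = \frac3{16}$. For $x,y,x',y' \in J$, we have
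\begin{align*}
R_b(x \wedge y, x' \wedge y') &= -\tfrac12 \tr([x,y][x',y']), \\
R_b(x \wedge e_\beta, y \wedge e_\beta) &= 2\big(\mu_\beta(x \circ y) - \mu_\beta(x)\mu_\beta(y)\big) = 2\la \pi_\beta x, \pi_\beta y\ra, \\
R_b(x \wedge e_\beta, e_\gamma \wedge e_\delta) &= \tfrac12\big(\mu_\gamma(x) - \mu_\delta(x)\big) = \tfrac12 \la x(\gamma+\delta), \gamma-\delta \ra = -2\la \pi_\beta x, n_\beta \ra, \\
R_b(e_\gamma \wedge e_\delta) &= \tfrac12 - \tfrac18 = 2\|n_\beta\|^2.
\end{align*}
For $\zeta \in \Phi_1$ and $\zeta' \in \Phi_2$, we have $R_b(e_\zeta \wedge e_{\zeta'}) = 2\la\zeta,\zeta'\ra^2$. All other values of $R_b$ on wedges of these types are zero, since each of the two terms in the definition vanishes. Write
\[
\xi = \xi_J + \sum_{\beta \in \Phi} (x_\beta \wedge e_\beta + \eta_\beta\, e_\gamma \wedge e_\delta) + \sum_{\zeta \in \Phi_1,\, \zeta' \in \Phi_2} \eta_{\zeta,\zeta'}\, e_\zeta \wedge e_{\zeta'}
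\]
with $\xi_J \in \bigwedge^2 J$ and $x_\beta \in J$. Then
\[
R_b(\xi) = R_b(\xi_J) + 2\sum_\beta \|\pi_\beta x_\beta - \eta_\beta n_\beta\|^2 + 2\sum_{\zeta,\zeta'} \la\zeta,\zeta'\ra^2 \eta_{\zeta,\zeta'}^2 .
\]
Commutators of self-adjoint operators are skew, so $R_b(\xi_J) \geq 0$. Hence $R_b$ is positive semidefinite. This gives the second inequality, because $\dim H_b = 1$.

For the first, note that $n_{r_1}$ and $n_{r_2}$ lie in $W$. Put $k_i := \la x_{r_i}r_1, r_2\ra$. Keeping only the $r_2$-coordinate of the term for $\beta = r_1$ and the $r_1$-coordinate of the term for $\beta = r_2$, we get $R_b(\xi) \geq 2(k_1^2 + k_2^2)$. On the other hand, $(\xi p, e_{r_i}) = 2(x_{r_i},p) = 4k_i$. Since $S$ is not a pair, $w = \pm e_{r_1} \pm e_{r_2}$. Therefore $(\xi p,w)^2 \leq 32(k_1^2+k_2^2) \leq 16R_b(\xi)$.
\end{proof}

\section{Gluing the blocks}\label{sec:gluing}

Let $\cB$ be a set of blocks in $I$, each of which is declared to be free or initial. Let $\cP$ be the set of all pairs of the initial blocks, and $C \subseteq \F_2^I$ the code spanned by the initial blocks. From now on, we assume the following.

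\begin{hypothesis}
\leavevmode
\begin{enumerate}
\item Any two blocks in $\cB$ meet.
\item No pair is contained in a second block of $\cB$.
\item The initial blocks cover $I$, and every pair meets a second initial block.
\item The code $C$ has no word of weight two.
\end{enumerate}
\end{hypothesis}

The last two conditions are only needed in Section \ref{sec:auts}. A \emph{triangle} is an ordered triple $(b,c,d)$ of blocks in $\cB$ with $b+c+d = 0$. Its blocks are distinct and any two of them meet in two points. If $b$ is initial, then by the second condition $c$ and $d$ each contain exactly one point from each pair of $b$.

Form the orthogonal sums
\[
A := T \oplus \bigoplus_{b \in \cB} N_b \qquad \mbox{and} \qquad H := \bigoplus_{b \in \cB} H_b \subseteq A.
\]
We fix an orthonormal basis of $A$ consisting of the $t_j$ and homogeneous vectors. Define a product $x \cdot y$ on $A$ by keeping the products in $T$ and in each $M_b$, and setting
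\[
t_j \cdot N_b = 0 \quad \mbox{for } j \notin b, \qquad N_b \cdot N_c = 0 \quad \mbox{for } b \neq c.
\]
For basis vectors $f,g,h$, the value $(f \cdot g,h)$ is zero unless all three lie in one $M_b$. So this product makes $A$ Euclidean.

\begin{definition}
A \emph{coupling} is a symmetric trilinear form $\theta$ on $H$ such that
\begin{enumerate}
\item $\theta(H_b,H_c,H_d) = 0$ unless $(b,c,d)$ is a triangle;
\item for all basis vectors $f,g$, only finitely many basis vectors $h$ have $\theta(f,g,h) \neq 0$.
\end{enumerate}
We extend $\theta$ to $A$ through the orthogonal projection onto $H$, and define $x * y \in H$ by $(x*y,z) = \theta(x,y,z)$. The Euclidean algebra $A(\theta)$ is the space $A$ with the product
\[
xy := x \cdot y + x * y.
\]
We put $\|\theta\|^2 := \sum_{f,g,h} \theta(f,g,h)^2$, where $f,g,h$ run over the basis of $H$.
\end{definition}

Each $M_b$ is still a subalgebra of $A(\theta)$, since $H_b * H_b = 0$.

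\subsection{The axes}

The maps $\sigma_S$, for $S \subseteq I$, extend to $A$ in the obvious way. Put
\[
X := \{t_j : j \in I\} \cup \bigcup_{P \in \cP} X_P .
\]
For a pair $P$ of the block $b$, let $\tau_P$ be the map which acts as $\sigma_{b \setminus P}$ on $M_b$ and as $\sigma_P$ on every other $M_c$.

\begin{proposition}\label{axes}
For every coupling $\theta$, the elements of $X$ are Majorana axes of $A(\theta)$. We have $\tau_{t_j} = 1$, and $\tau_a = \tau_P$ for $a \in X_P$.
\end{proposition}
\begin{proof}
The elements of $X$ are orthogonal to $H$, so their adjoints do not depend on $\theta$. Observe that an orthogonal map is an automorphism if it fixes $T$, acts as an automorphism on each $M_c$ and preserves $\theta$. Now $\sigma_S$ multiplies $H_c$ by $(-1)^{|S \cap c|}$, so it preserves $\theta$ and is an automorphism. Taking $S = \{j\}$ shows that $t_j$ is a Majorana axis with $\tau_{t_j} = 1$.

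Let $a \in X_P$, where $P$ is a pair of $b$. By Lemma \ref{localaxes}, $a$ is an axis of $M_b$. It annihilates $t_j$ for $j \notin b$. By Lemma \ref{localfacts}, it acts on $N_c$ as $\frac18 t_P$, for $c \neq b$. Since $P \not\subseteq c$, the support of a homogeneous vector in $N_c$ meets $P$ in at most one point. The eigenvalue of $a$ on this vector is therefore $\frac1{32}$ if the support meets $P$, and $0$ if it does not. So $A$ decomposes as required and $\tau_a = \tau_P$. This map agrees with $\sigma_P$ on $H$, because both fix $p_b$. Hence it is an automorphism.

It remains to consider $\sigma_a$. We have $A_+(a) = M_+ \oplus K$, where $M_+ := M_b \cap A_+(a)$, and $K$ is spanned by the $t_j$ with $j \notin b$ and the homogeneous vectors outside $M_b$ whose support misses $P$. The orthogonal map $\sigma_a$ is an automorphism of $M_+$ and fixes $K$. We check that it preserves $(xy,z)$ when each argument lies in $M_+$ or in $K$. This is clear if all three lie in the same summand. If $x,y \in M_+$ and $z \in K$, then $(xy,z) = 0$.

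Finally, let $x,y \in K$ and $z \in M_+$. The component of $x \cdot y$ in $M_b$ lies in $T_b$. It is orthogonal to $t_j$ for $j \in P$, since $t_jy = 0$. So it lies in $T_{b \setminus P}$, which is fixed by $\sigma_a$. The vector $x*y$ has no component in $M_b$. Indeed, if $(b,c,d)$ is a triangle, then $c$ meets $P$, and so $K$ is orthogonal to $H_c$. Hence $(xy,\sigma_az) = (xy,z)$.
\end{proof}

\subsection{The Norton inequality}

Let $R_0$ be the Norton form of $A(0)$. For $\xi \in \bigwedge^2 A$, let $\xi_b$ be its orthogonal projection onto $\bigwedge^2 M_b$.

\begin{lemma}\label{basenorton}
We have
\[
R_0(\xi) = \sum_{b \in \cB} R_b(\xi_b) + \sum_{\{f,g\}} \frac{|\supp(f) \cap \supp(g)|}{16}\, (\xi f,g)^2,
\]
where $\{f,g\}$ runs over the unordered pairs of homogeneous basis vectors belonging to different blocks. In particular, $R_0$ is positive semidefinite.
\end{lemma}
\begin{proof}
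In $A(0)$, the adjoint of $t_j$ commutes with that of $t_i$, and with that of any $f \in N_b$ if $j \notin b$. So the corresponding wedges lie in the radical. Modulo these, $\bigwedge^2 A$ is the sum of the spaces $M_b \wedge N_b$ and the spaces $N_b \wedge N_c$ with $b \neq c$. We claim that these are mutually $R_0$-orthogonal.

Note that $M_b \cdot N_c \subseteq N_c$ for $b \neq c$. Let $x \in M_b$, $f \in N_b$, $y \in M_c$ and $g \in N_c$. Then
\[
R_0(x \wedge f, y \wedge g) = (x \cdot y, f \cdot g) - (x \cdot g, f \cdot y) = 0,
\]
because $f \cdot g = 0$ and $N_c \perp N_b$.

Next, take $x, x' \in M_b$, $f \in N_c$ and $g \in N_d$, where $d \neq b, c$. Then $x \cdot g$ and $x' \cdot g$ lie in $N_d$, while $x \cdot f$ and $x' \cdot f$ lie in $M_b + N_c$. Hence $R_0(x \wedge x', f \wedge g) = 0$.

Lastly, $N_b \wedge N_c$ is orthogonal to $N_d \wedge N_e$ if $\{b,c\} \neq \{d,e\}$, as each term in the definition of $R_0$ involves a zero product. This proves the claim.

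For $f,f' \in N_b$ and $g,g' \in N_c$ with $b \neq c$, we have
\[
R_0(f \wedge g, f' \wedge g') = (f \cdot f', g \cdot g') = \sum_{j \in I} (t_jf,f')(t_jg,g').
\]
The formula follows, and Lemma \ref{localnorton} gives the last statement.
\end{proof}

\begin{theorem}\label{norton}
Suppose that $\cB$ has $n > 0$ triangles and that $\|\theta\| \leq \frac1{8n}$. Then the Norton form of $A(\theta)$ is positive semidefinite. Hence every subalgebra of $A(\theta)$ generated by a subset of $X$ is a Majorana algebra.
\end{theorem}
\begin{proof}
Fix $\xi \in \bigwedge^2 A$ and put $r := R_0(\xi)$. Substitute $xy = x \cdot y + x*y$ in (\ref{eq:trace}). The two mixed terms are equal, because $\xi$ is skew. So $R(\xi) = r + R_1 + R_2$, where
\[
R_1 = \sum_{f,g,h} \theta(f,g,h)\, (h, \xi f \cdot \xi g), \qquad
R_2 = \tfrac12 \sum_{f,g,h} \theta(f,g,h)\, \theta(\xi f, \xi g, h).
\]
Here and below, $f,g,h$ run over the basis of $H$.

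We begin with $R_2$. It depends only on the compression of $\xi$ to $H$. Any two blocks meet, so Lemmas \ref{localnorton} and \ref{basenorton} give $\sum_{f,g} (\xi f,g)^2 \leq 32r$. This sum bounds the square of the operator norm of the compression. By the Cauchy--Schwarz inequality,
\[
|R_2| \leq 16\|\theta\|^2 r.
\]

We turn to $R_1$. For a block $d$ and $x \in A$, put $\lambda_d(x) := \frac14(x,t_d)$ and let $x_d$ be the component of $x$ in $N_d$. For $h \in H_d$, we have
\[
(h, x \cdot y) = \lambda_d(x)(h,y) + \lambda_d(y)(h,x) + (h, x_d \cdot y_d).
\]
Write $b$, $c$ and $d$ for the blocks of $f$, $g$ and $h$. As $\theta$ is symmetric in $f$ and $g$, the first two terms contribute $2\sum \theta(f,g,h)\lambda_d(\xi f)(h,\xi g)$ to $R_1$. We now interchange $g$ and $h$, use $(g,\xi h) = -(h,\xi g)$ and take the average. This gives
\[
R_1 = \sum_{f,g,h} \theta(f,g,h)\, (\lambda_d - \lambda_c)(\xi f)\, (h,\xi g) + \sum_{f,g,h} \theta(f,g,h)\, \big(h, (\xi f)_d \cdot (\xi g)_d\big).
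\]
We bound the contribution of one triangle $(b,c,d)$ to each sum.

For the first sum, $\lambda_d - \lambda_c = \frac14(\,\cdot\,,w)$, where $w = t_{b \cap d} - t_{b \cap c}$. The sets $b \cap d$ and $b \cap c$ partition $b$ and are not pairs. So Lemma \ref{localnorton} applies, and
\[
\sum_{f \in H_b} \big((\lambda_d - \lambda_c)(\xi f)\big)^2 \leq R_b(\xi_b) \leq r.
\]
Since $|c \cap d| = 2$, Lemma \ref{basenorton} gives $\sum_{g \in H_c,\, h \in H_d} (h,\xi g)^2 \leq 8r$. By the Cauchy--Schwarz inequality, the contribution is at most $\sqrt8\,\|\theta\| r$ in absolute value.

The contribution to the second sum is zero if $d$ is free, as then $N_d \cdot N_d \subseteq T$. Suppose that $d$ is initial, so that $h = p_d$. Let $y_f$ be the component of $\xi f$ in the span of those vectors of $N_d$ whose support is a pair of $d$. By Lemma \ref{localfacts},
\[
\big|\big(p_d, (\xi f)_d \cdot (\xi g)_d\big)\big| \leq \tfrac14 \|y_f\| \|y_g\|.
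\]
Each pair of $d$ meets both $b$ and $c$. So, by Lemma \ref{basenorton}, both $\sum_{f \in H_b} \|y_f\|^2$ and $\sum_{g \in H_c} \|y_g\|^2$ are at most $16r$. The contribution is therefore at most $4\|\theta\| r$ in absolute value.

Altogether, $|R_1| \leq 7n\|\theta\| r$. Triangles are ordered, so $n \geq 6$, and
\[
R(\xi) \geq \big(1 - 7n\|\theta\| - 16\|\theta\|^2\big) r \geq 0.
\]
The last statement of the theorem now follows from Proposition \ref{axes}.
\end{proof}

\section{Automorphisms}\label{sec:auts}

Assume that $\theta$ satisfies the bound in Theorem \ref{norton}. Choose one axis $a_P \in X_P$ for each pair $P$, and let $A^\circ(\theta)$ be the Majorana algebra that these axes generate.

The maps $\tau_P$ are diagonal in our basis, so they generate an elementary abelian $2$-group. For $P, Q \in \cP$, define
\[
S(P,Q) := \begin{cases}
\emptyset & \mbox{if } P = Q, \\
P & \mbox{if $P$ and $Q$ are the two pairs of one block}, \\
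P \cap Q & \mbox{otherwise}.
\end{cases}
\]
If $j \notin P$, then $t_j$ annihilates $X_P$, and so $\sigma_j$ fixes it pointwise. Hence
\begin{equation}\label{eq:action}
\tau_Q \mbox{ acts on } X_P \mbox{ as } \sigma_{S(P,Q)}.
\end{equation}

\begin{lemma}\label{generate}
The algebra $A^\circ(\theta)$ contains $X$, and it contains $M_b$ for every initial block $b$.
\end{lemma}
\begin{proof}
It is invariant under every $\tau_Q$. Let $P$ be a pair of $b$. Then $\tau_{b \setminus P}$ acts on $X_P$ as $\sigma_P$. By the Block Hypothesis, some pair $Q$ of another block meets $P$ in a single point $j$, and $\tau_Q$ acts on $X_P$ as $\sigma_j$. By Lemma \ref{localfacts}, these two maps generate a group which is transitive on $X_P$. So $X_P \subseteq A^\circ(\theta)$ for all $P$. The same lemma gives $M_b \subseteq A^\circ(\theta)$, and the initial blocks cover $I$.
\end{proof}

\begin{proposition}\label{representation}
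There is a group $G$ of order $2^{|\cP| + |I| - \dim C}$, independent of $\theta$, such that $A^\circ(\theta)$ with the axes $X$ is a Majorana representation of $G$ satisfying the $2A$ axiom. The shape is also independent of $\theta$.
\end{proposition}
\begin{proof}
Let $Z := \F_2^I/C$, written multiplicatively, and let $z_S$ be the image of $S \subseteq I$. We write $z_j$ for $z_{\{j\}}$. The words of $C$ have even weight and none has weight two. So the $z_j$ are distinct involutions, and no product of two of them is equal to a third.

Put $z_{P,Q} := z_{S(P,Q)}$. This is symmetric in $P$ and $Q$, because the initial blocks lie in $C$. Order $\cP$, and let $G$ be the set $\F_2^{\cP} \times Z$ with the product
\[
(x,z)(y,z') = \Big(x+y,\ zz' \prod_{P > Q} z_{P,Q}^{\,x_Py_Q}\Big).
\]
Then $Z$ is central in $G$, and the standard basis of $\F_2^{\cP}$ gives involutions $g_P$ with $[g_P,g_Q] = z_{P,Q}$. The set
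\[
\cT := \{z_j : j \in I\} \cup \{g_Pz_S : P \in \cP,\ S \subseteq P\}
\]
consists of involutions, generates $G$ and is invariant under conjugation. Define
\[
\rho(g_P) := \tau_P, \quad \rho(Z) := 1, \qquad \psi(z_j) := t_j, \quad \psi(g_Pz_S) := \sigma_Sa_P.
\]
Then $\psi \colon \cT \to X$ is a bijection. By Proposition \ref{axes} and (\ref{eq:action}), we have a Majorana representation.

The triples in $\cT$ with product $1$ are exactly the $\{z_j, s, z_js\}$ with $j \in P$ and $\psi(s) \in X_P$. They correspond to the triples $\{t_j, a, \sigma_ja\}$ with $a \in X_P$. Here $(t_j,a) = \frac18$, and so
\[
t_ja = \tfrac18(t_j + a - \sigma_ja).
\]
Hence each such triple is the basis of an algebra of type $2A$.

Now take two distinct axes of $X$ which are not in a common triple. If they lie in $X_P$ and $X_Q$ with $P \neq Q$, their inner product is $\frac1{32}$ when $P$ and $Q$ belong to the same block, and $\frac1{64}|P \cap Q|$ otherwise. In all other cases they are orthogonal. So they generate an algebra of type $4A$, $4B$ or $2B$, and the type does not depend on $\theta$. This proves the $2A$ axiom and the statement about the shape.
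\end{proof}

\section{Examples}\label{sec:examples}

It remains to choose $\cB$ and $\theta$ so that $A^\circ(\theta)$ is large. We write subsets of $I$ as strings of digits, and separate the pairs of an initial block by a bar. We abbreviate $p_{b_i}$ to $p_i$.

\subsection{Six axes}

Let $I = \{1,\dots,8\}$, and take the initial and free blocks
\[
b_1 = 12|34, \quad b_2 = 15|36, \quad b_3 = 27|58, \qquad c_0 = 2456, \quad c_1 = 4678.
\]
The first three conditions of the Block Hypothesis hold by inspection. The code $C$ has dimension three, and its nonzero words are these five blocks, $134578$ and $123678$. So the fourth condition holds too. The triangles come from $b_1 + b_2 = c_0$ and $b_3 + c_0 = c_1$, and hence $n = 12$.

Let $m \in \{0,1,\dots\} \cup \{\aleph_0\}$. Take orthonormal vectors $h_k$, for $0 \leq k < m$. Let those with $k$ even span $H_{c_0}$ and those with $k$ odd span $H_{c_1}$. Choose positive numbers $\kappa = (\kappa_k)_{0 \leq k < m}$ with $\sum \kappa_k^2 \leq 10^{-5}$, and set
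\[
\theta(p_1,p_2,h_0) := \kappa_0, \qquad \theta(p_3,h_{k-1},h_k) := \kappa_k \quad \mbox{for } 1 \leq k < m.
\]
Up to symmetry, all other values of $\theta$ on basis vectors are zero. Then $\|\theta\|^2 = 6\sum\kappa_k^2 < 96^{-2}$, so Theorem \ref{norton} applies. Write $A_\kappa := A(\theta)$. In this algebra,
\begin{equation}\label{eq:chain}
p_1p_2 = \kappa_0h_0, \qquad p_3h_k = \kappa_kh_{k-1} + \kappa_{k+1}h_{k+1},
\end{equation}
where $h_{-1}$ and $h_m$ are read as zero.

\begin{proposition}\label{sixaxes}
The algebra $A_\kappa$ is a simple Majorana algebra of dimension $44+m$. It is generated by the six axes $a_P$ and has Miyamoto group $2^6$.
\end{proposition}
\begin{proof}
The dimension is $8 + 3 \cdot 12 + m$. By Lemma \ref{generate}, $A^\circ(\theta)$ contains $p_1$, $p_2$ and $p_3$. So it contains every $h_k$, by (\ref{eq:chain}), and it is all of $A_\kappa$.

Suppose that $\prod_P \tau_P^{n_P} = 1$. By (\ref{eq:action}), only $\tau_{12}$ and $\tau_{36}$ act nontrivially on $X_{34}$, and they act as $\sigma_3\sigma_4$ and $\sigma_3$. So $n_{12}$ and $n_{36}$ are even. In the same way, the actions on $X_{36}$, $X_{27}$ and $X_{58}$ show that the other four exponents are even. Hence the Miyamoto group is $2^6$.

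For simplicity, we use the argument of \cite{KMS}. Let $U$ be a nonzero ideal. Then $U^\perp$ is a proper ideal, so some $a_P$ is not orthogonal to $U$. The projection onto $\R a_P$ is a polynomial in $\ad_{a_P}$, and so $a_P \in U$. For the same reason, $U$ then contains every $a_Q$ with $(a_P,a_Q) \neq 0$. This inner product is nonzero when $P$ and $Q$ meet or belong to the same block, and the resulting graph on the six pairs is connected. Hence $U = A_\kappa$.
\end{proof}

\begin{lemma}\label{countable}
Each isomorphism class of algebras contains $A_\kappa$ for at most countably many $\kappa$.
\end{lemma}
\begin{proof}
First suppose that an isomorphism $A_\kappa \to A_{\kappa'}$ maps each $a_P$ to $a_P$. It commutes with the $\tau_P$, so by the proof of Lemma \ref{generate} it is the identity on each $M_{b_i}$. By (\ref{eq:chain}), it maps $\kappa_0h_0$ to $\kappa_0'h_0$. Since $h_0^2 = \frac14 t_{c_0}$, we get $\kappa_0 = \kappa_0'$. Repeating this argument with the second equation in (\ref{eq:chain}) gives $\kappa = \kappa'$.

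So it suffices to show that $A_\kappa$ has only countably many idempotents $a$ whose adjoint is diagonalisable with eigenvalues in $\{1,0,\frac14,\frac1{32}\}$. As in \cite{GMMS}, the point is that $\frac12$ is not an eigenvalue. If $a+v$ is another idempotent, then $v^2 = (1-2\,\ad_a)v$, and so $\|v^2\| \geq \frac12\|v\|$. On a finite-dimensional subspace, $\|v^2\|$ is bounded by a constant multiple of $\|v\|^2$. Hence these idempotents form a discrete subset of each such subspace. Finally, $A_\kappa$ is a countable union of finite-dimensional subspaces.
\end{proof}

For each $m \geq 1$, there are continuum many choices of $\kappa$. The group in Proposition \ref{representation} has order $2^{6+8-3} = 2^{11}$. Together with Proposition \ref{sixaxes} and Lemma \ref{countable}, this proves Theorem \ref{thm:six}.

\subsection{Eight axes}

Let $I = \{1,\dots,9\}$, and take the initial and free blocks
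\begin{gather*}
b_1 = 18|37, \quad b_2 = 28|47, \quad b_3 = 19|57, \quad b_4 = 29|67, \\
c_1 = 1234, \quad c_2 = 1256, \quad c_3 = 3456.
\end{gather*}
Again, the first three conditions of the Block Hypothesis hold by inspection. Each $b_i$ has a point in no other initial block, and two of them share at most two points. So $C$ has no word of weight two. We have $b_1 + b_2 = c_1$, $b_3 + b_4 = c_2$ and $c_1 + c_2 = c_3$.

Let $\Sigma$ be a set of pairs of integers $(i,j)$ with $0 \leq i < j$ and $j-i$ odd. Table \ref{tab:parents} gives an orthonormal basis for the free blocks, and assigns two \emph{parents} to each basis vector. The last row is only used for the second part of Theorem \ref{thm:eight}, where $(0,1) \in \Sigma$.

\begin{table}[!htb]
\centering
\begin{tabular}{l|l|l}
Vector & Block & Parents \\ \hline
$q$ & $c_1$ & $p_1$, $p_2$ \\
$h_0$ & $c_2$ & $p_3$, $p_4$ \\
$h_k$, for $k \geq 1$ & $c_2$ for $k$ even, $c_3$ for $k$ odd & $q$, $h_{k-1}$ \\
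$y_{i,j}$, for $(i,j) \in \Sigma$ & $c_1$ & $h_i$, $h_j$ \\ \hline
$z_j$, for $j \geq 0$ & $c_3$ for $j$ even, $c_2$ for $j$ odd & $y_{0,1}$, $h_j$
\end{tabular}
\caption{A basis for the free blocks}\label{tab:parents}
\end{table}

For a vector $f$ in the table with parents $f'$ and $f''$, set $\theta(f,f',f'') := \kappa_f > 0$. Up to symmetry, let all other values on basis vectors be zero. We choose the $\kappa_f$ so small that the bound in Theorem \ref{norton} holds strictly.

Let $V$ be the finite-dimensional space spanned by the four algebras $M_{b_i}$. Give its basis vectors degree one, and put $\deg f := \deg f' + \deg f''$. So $\deg h_k = 2k+2$ and $\deg y_{i,j} = 2(i+j)+4$. Write $V_\ell$ for the span of all products of at most $\ell$ elements of $V$.

\begin{lemma}\label{degree}
The form $\theta$ is a coupling, and $V_\ell$ is spanned by the basis vectors of degree at most $\ell$. In particular, $A(\theta) = A^\circ(\theta)$.
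\end{lemma}
\begin{proof}
Let $x$ and $y$ be basis vectors, and suppose that $\theta(x,y,f) \neq 0$. Then either $f$ has parents $x$ and $y$, or $f$ is a parent of $x$ or of $y$. Distinct vectors have distinct pairs of parents, so there are only finitely many such $f$, and $\theta$ is a coupling.

Also, $x \cdot y$ lies in $V + \R x + \R y$. Hence $xy$ is a combination of basis vectors of degree less than $\deg x + \deg y$, plus $\kappa_ff$ if $x$ and $y$ are the parents of $f$. The claim about $V_\ell$ follows by induction on $\ell$. The last statement follows from Lemma \ref{generate}.
\end{proof}

By Theorem \ref{norton} and Proposition \ref{representation}, $A(\theta)$ belongs to the class of algebras in Theorem \ref{thm:eight}. Its Gelfand--Kirillov dimension is $\limsup_\ell \log(\dim V_\ell)/\log \ell$, which is independent of the generating subspace $V$.

\begin{proof}[Proof of Theorem \ref{thm:eight}]
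For the first part, omit the $z_j$ and let $\Sigma$ consist of all the allowed pairs $(i,j)$ with $i \leq j^{s-1}$. For each $j$, the number of such $i$ has order $j^{s-1}$, and $\deg y_{i,j}$ lies between $2j+4$ and $4j+4$. By Lemma \ref{degree}, $\dim V_\ell$ has order $\ell^s$.

For the second part, take $\Sigma = \{(0,j) : j \mbox{ odd}\}$ and include the $z_j$. Call the $z_j$, and the $y_{0,j}$ with $j \geq 3$, \emph{leaves}. A leaf is not a parent, so $f*g = 0$ for any two leaves $f$ and $g$. Each of the three free blocks has infinitely many leaves. We may therefore choose isometric embeddings $x \mapsto x^{(i)}$ of $B$ into $H_{c_i}$ which send the given orthonormal basis to leaves. Alter $\theta$ on triples of these leaves by setting
\[
\theta(x^{(1)}, y^{(2)}, z^{(3)}) := \frac{\epsilon}{2\sqrt2}\,(xy,z) \qquad \mbox{for } x,y,z \in B.
\]
This is still a coupling. The structure constants of $B$ are square-summable, so the bound in Theorem \ref{norton} still holds when $\epsilon$ is small. Only the products of two leaves have changed, and hence the eight axes still generate $A(\theta)$.

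Put $u := t_1 + \dots + t_6$ and $\hat x := \sqrt2\,(x^{(1)} + x^{(2)} + x^{(3)})$. Then $u^2 = u$ and $u\hat x = \hat x$. Since $t_{c_1} + t_{c_2} + t_{c_3} = 2u$, we have
\[
\hat x \hat y = (x,y)u + \epsilon\, \widehat{xy}.
\]
So $u$ and the $\hat x$ span a subalgebra isomorphic to $B[\epsilon]$.

For the third part, let $B$ have an orthonormal basis $\{f_\omega\}$ indexed by the commutative nonassociative monomials in countably many variables. Choose positive square-summable numbers $\nu_\omega$. Define the product of $B$ by the symmetric trilinear form with value $\nu_\omega$ on $(f_\omega, f_{\omega'}, f_{\omega''})$ when $\omega = \omega'\omega''$, and value zero on the remaining triples. In $B[\epsilon]$, the product of $f_{\omega'}$ and $f_{\omega''}$ is then a nonzero multiple of $f_{\omega'\omega''}$ plus terms of lower degree, where $1$ has degree zero. Substitute $f_x$ for each variable $x$. By induction, a monomial $\omega$ evaluates to a nonzero multiple of $f_\omega$ plus terms of lower degree. These values are linearly independent, so the $f_x$ generate a free algebra. The result now follows from the second part.
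\end{proof}

\begin{corollary}
There is a Majorana algebra generated by eight axes which has exponential growth and satisfies no polynomial identity other than the consequences of commutativity.
\end{corollary}
\begin{proof}
Take the algebra in the third part of Theorem \ref{thm:eight}. The number of commutative nonassociative monomials of degree $\ell$ in one variable grows exponentially with $\ell$.
\end{proof}

\end{document}
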